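\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amscd}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\title[Degrees of irrationality in positive characteristic]
{Degrees of irrationality of hypersurfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\irr}{\operatorname{irr}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\prim}{\operatorname{prim}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
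\renewcommand{\P}{\mathbb{P}}
\newcommand{\ge@}{}
\newcommand{\be}{\overline{\eta}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that a very general hypersurface of dimension $n$ and degree $d \geq 2n+1$ has degree of irrationality $d-1$ in every characteristic. The lower bound $d-1$ holds for all dominant rational maps, separable or not, to uniruled varieties of dimension $n$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The degree of irrationality $\irr(X)$ of an $n$-dimensional variety $X$ is the least degree of a dominant rational map $X \dashrightarrow \P^n$.
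By a classical theorem of Noether, a smooth plane curve of degree $d \geq 3$ has degree of irrationality $d-1$, and this value is attained by projecting from a point of the curve (cf.\ \cite{Har86}).
Bastianelli, Cortini, and De Poi conjectured that the same formula holds for a very general complex hypersurface $X \subset \P^{n+1}$ of degree $d \geq 2n+1$, and they proved it for $n \leq 3$ \cite{BCD14}.
The conjecture was settled by Bastianelli, De Poi, Ein, Lazarsfeld, and Ullery \cite[Theorem C]{BDELU17}.

Their proof pulls back differential forms along families of curves, and this gives no information when the families are inseparable.
The difficulty is a real one: in characteristic $p>0$, there are smooth unirational surfaces in $\P^3$ of arbitrarily large degree \cite{Shi74}.
As far as we know, the best lower bounds available in positive characteristic for $n \geq 2$ come from the work of Smith \cite{Smi22}.
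They give $\irr(X) \geq (d-n+1)/2$ for a very general hypersurface $X$, and the bound $d-n$ if only separable maps are allowed.

In this paper, we determine the exact value in all characteristics.
We say that a hypersurface is {\em generic} if it is defined by a form whose coefficients are algebraically independent over the prime field.
Over an uncountable algebraically closed field, a very general hypersurface is generic.

\begin{thm}[Theorem \ref{t-main}]\label{intro-main}
Let $k$ be an algebraically closed field of arbitrary characteristic.
Fix $n \in \Z_{>0}$ and let $X \subset \P^{n+1}_k$ be a generic hypersurface of degree $d \geq 2n+1$.
Let
\[
f : X \dashrightarrow B
\]
be a dominant rational map to a uniruled variety $B$ of dimension $n$.
\begin{enumerate}
\item We have $\deg f \geq d-1$. In particular, $\irr(X) = d-1$.
\item If $d \geq 2n+2$ and $\deg f = d-1$, then there is a birational map $B \dashrightarrow \P^n$ whose composition with $f$ is the projection from a point of $X$.
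\end{enumerate}
\end{thm}

\begin{rem}
The ranges $d \geq 2n+1$ and $d \geq 2n+2$ are those of \cite[Theorem C]{BDELU17}.
We assume neither that $f$ is separable nor that $B$ is separably uniruled.
For instance, $B$ may be a unirational variety of general type.
\end{rem}

One ingredient of the proof applies to non-generic hypersurfaces as well.
It extends a result of \cite{BCD14} to inseparable maps, whose geometric generic fibres are not reduced.

\begin{thm}[Theorem \ref{t-collinear}]\label{intro-collinear}
Let $X \subset \P^{n+1}_k$ be a smooth hypersurface of dimension $n>0$ and degree $d \geq n+2$, which is assumed to be ordinary if $k$ has positive characteristic.
Let $f : X \dashrightarrow B$ be a dominant rational map to a uniruled variety of dimension $n$.
Then $\deg f \geq d-n$.
If $\deg f \leq 2d-2n-3$, then the generic fibre of $f$ is a closed subscheme of a line defined over the function field of $B$.
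\end{thm}

\medskip

\textbf{Overview of contents and outline of the proof:}
Section \ref{s-prelim} fixes notation and lists the facts on traces and \'etale cohomology that we need.

Section \ref{s-fibres} is devoted to Theorem \ref{intro-collinear}.
As in \cite{Mum69} and \cite{BCD14}, the point is that the trace of every $n$-form on $X$ is zero.
A uniruled variety $B$ may carry many $n$-forms, but all of them are killed by a power of the Cartier operator (Lemma \ref{l-uniruled}), whereas the Cartier operator is bijective on $H^0(X, \omega_X)$.
The Cayley--Bacharach argument is then replaced by an elementary lemma on field extensions (Lemma \ref{l-growth}).

In Section \ref{s-gonality}, we bound the gonality of curves on a generic hypersurface $X$.
We need the following inequality (Theorem \ref{t-gonality}): if a subvariety of $X$ of dimension $s$ is covered by curves of gonality $c$, then
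\begin{equation}\label{e-intro}
c \geq d-2n+s.
\end{equation}
In characteristic zero, it is deduced in \cite{BDELU17} from results of Ein and Voisin \cite{Ein88}, \cite{Voi96}, which rely on generic smoothness.
We use $\ell$-adic cohomology, on which inseparable maps cause no loss.
For $s=n$, a covering family gives dominant morphisms $x_1, ..., x_r : T \to X$ with $r \leq c$ and a relation
\[
m_1x_1^* + \cdots + m_r x_r^* = 0 \qquad \text{on} \qquad H^n(X, \Q_{\ell}),
\]
where the $m_i$ are positive integers.
We degenerate $X$ to the union of a hypersurface $X'$ of degree $d-1$ and a hyperplane $H$.
If some $x_i$ specialises into $H$, then we get a shorter relation on $X'$.
If none does, then taking residues gives a relation on $X' \cap H$.
In both cases the coefficients remain positive, so that induction yields $r \geq d-n$.
Degenerations to reducible varieties were used to bound covering gonalities of complex complete intersections in \cite{CCZ}.
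The case $s<n$ is reduced to the case $s=n$ by the technique of Riedl and Yang \cite{RY22}, which was applied in positive characteristic in \cite{RW18}.

In Section \ref{s-main}, we prove Theorem \ref{intro-main}, following the strategy of \cite{BCD14} and \cite{BDELU17}.
The lines given by Theorem \ref{intro-collinear} sweep out $\P^{n+1}$.
By using (\ref{e-intro}) twice, we show that exactly one of them passes through a general point, and then that all of them pass through one point of $X$.

\section{Preliminaries}\label{s-prelim}

\subsection{Notation}\label{ss-notation}

\begin{enumerate}
\item We work over an algebraically closed field $k$.
Its characteristic exponent is denoted by $p$, so that $p=1$ in characteristic zero.
We write $\F$ for the algebraic closure of the prime field in $k$.
\item A {\em variety} is an integral separated scheme of finite type over $k$, and $k(Y)$ is the function field of a variety $Y$.
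A {\em smooth model} of a finitely generated extension $K$ of $k$ is a smooth variety with function field $K$.
It need not be proper.
\item The {\em degree} of a dominant rational map $Y \dashrightarrow B$ between varieties of the same dimension is $[k(Y):k(B)]$.
\item A variety $B$ is {\em uniruled} if $k(B)$ has a finite extension of the form $k(T \times \P^1)$ for some variety $T$.
\item The letter $\Omega$ denotes an algebraically closed extension of the base field, which we enlarge whenever necessary.
A point $y \in Y(\Omega)$ is {\em generic} if it lies over the generic point of $Y$.
\item Let $Y$ be a projective scheme over $k$ or over $\Omega$, and take $y \in Y(\Omega)$.
We define $\gon_y(Y) \in \Z_{>0} \cup \{\infty\}$ as the infimum of the integers $c$ for which, after enlarging $\Omega$, there exist a smooth connected projective curve $C$ over $\Omega$, a finite morphism $C \to \P^1_{\Omega}$ of degree $c$, and a non-constant morphism $C \to Y_{\Omega}$ whose image contains $y$.
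\item\label{n-ordinary}
Assume $p>1$.
A smooth projective variety $X$ is {\em ordinary} if $H^j(X, B\Omega^i_X)=0$ for all $i$ and $j$, where $B\Omega^i_X$ is the sheaf of locally exact $i$-forms.
A generic hypersurface is smooth in any characteristic, and it is ordinary when $p>1$ by \cite{Ill90}.
\end{enumerate}

\subsection{Traces of top forms}\label{ss-trace}

For a finitely generated extension $K$ of $k$ of transcendence degree $n$, set $\omega_K := \bigwedge^n \Omega^1_{K/k}$.
Grothendieck duality \cite[Ch. III]{Har66} attaches to every finite extension $K \subset L$, separable or not, a nonzero $K$-linear map
\[
\Tr_{L/K} : \omega_L \to \omega_K
\]
with the following properties.
\begin{enumerate}
\item[(T1)] It is transitive in towers of finite extensions.
\item[(T2)] It commutes with pulling back along a finite separable extension $K \subset K'$ such that $L \otimes_K K'$ is a field.
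\item[(T3)] If $Y \to U$ is a finite morphism between smooth models of $L$ and $K$, then it sends regular forms on $Y$ to regular forms on $U$.
\item[(T4)] If $p>1$, then $\Tr_{L/L^p}$ is the Cartier operator.
\end{enumerate}

For a power $q$ of $p$, let $X^{(q)}$ be the Frobenius twist of a variety $X$, whose function field is $k(X)^q$.
If $X$ is smooth of dimension $n$, then the Cartier operator is a surjection of sheaves with kernel $B\Omega^n_X$.
Hence, if $X$ is ordinary and $L = k(X)$, then (T1) and (T4) show that
\begin{equation}\label{e-ordinary}
\Tr_{L/L^q} : H^0(X, \omega_X) \to H^0(X^{(q)}, \omega_{X^{(q)}})
\end{equation}
is bijective.

\subsection{\'Etale cohomology}\label{ss-etale}

Fix a prime number $\ell \neq p$ and set $H^i(Y) := H^i_{\text{\'et}}(Y, \Q_{\ell})$.
We suppress Tate twists, and $h$ denotes the hyperplane class.
A general reference for this subsection is \cite[Ch. VI]{Mil80}.

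\begin{enumerate}
\item[(E1)] If $T$ is an affine variety with $\dim T<n$, then $H^n(T \times \A^1) = H^n(T)=0$.
Hence, if $x : T \to Y$ is a non-dominant morphism of varieties and $\dim Y = n$, then $x^* : H^n(Y) \to H^n(T)$ becomes zero after shrinking $T$.

\item[(E2)] Let $W \subset \P^N$ be a smooth complete intersection of dimension $n \geq 0$.
The map $H^i(\P^N) \to H^i(W)$ is surjective for $i \neq n$.
Let $H^n_{\prim}(W)$ be the orthogonal complement in $H^n(W)$ of the image of $H^n(\P^N)$.
Then $H^n(W)$ is the direct sum of this image and $H^n_{\prim}(W)$.

\item[(E3)] A finite flat morphism $\pi : Y \to U$ has a trace map $\pi_* : H^i(Y) \to H^i(U)$, which commutes with base change.
If $U$ is a variety and the reduction of $Y$ is a disjoint union of sections $\sigma_1, ..., \sigma_r$, along which $Y$ has multiplicities $m_1, ..., m_r$, then $\pi_* = \sum_j m_j \sigma_j^*$ \cite[XVII, 6.2.3]{SGA4}.

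\item[(E4)] For a smooth divisor $Z$ on a smooth variety $Y$, there is an exact sequence
\[
H^n(Y \setminus Z) \xrightarrow{\Res_Z} H^{n-1}(Z) \to H^{n+1}(Y).
\]
If $Y$ is projective of dimension $n$, then the second map is dual to the restriction $H^{n-1}(Y) \to H^{n-1}(Z)$.
Let $D$ be a smooth prime divisor on a smooth variety $T$ and let $x : T \to Y$ be a morphism with $x^*Z = eD$.
Then $\Res_D \circ\, x^*$ is equal to $e\,(x|_D)^* \circ \Res_Z$ if $e>0$, and to zero if $e=0$.
\end{enumerate}

Now let $R$ be a complete discrete valuation ring with algebraically closed residue field in which $\ell$ is invertible.
For an $R$-scheme $\cS$ of finite type, we write $\cS_0$ for the special fibre, $\cS_{\be}$ for the geometric generic fibre, and $R\Psi$ for the complex of nearby cycles of $\Q_{\ell}$ on $\cS_0$.
There is a natural map $H^n(\cS_{\be}) \to H^n(\cS_0, R\Psi)$, which is bijective if $\cS$ is proper over $R$.

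\begin{enumerate}
\item[(E5)] If $\cS$ is smooth over $R$, then $R\Psi = \Q_{\ell}$, and we obtain a map
\[
\spe : H^n(\cS_{\be}) \to H^n(\cS_0).
\]
It is unchanged by finite extensions of $R$ and commutes with pullbacks by morphisms of smooth $R$-schemes.
For $a \in H^n(\cS)$, we have $\spe(a|_{\cS_{\be}}) = a|_{\cS_0}$.

\item[(E6)] Assume that $\cS$ is strictly semistable and that $\cS_0$ has two irreducible components $Y$ and $H$.
Set $Z := Y \cap H$.
Then $R^0\Psi = \Q_{\ell}$ and $R^i\Psi = 0$ for $i \geq 2$, and $R^1\Psi$ is the constant sheaf of rank one on $Z$ generated by the Kummer class of a local equation of $H$ \cite[Th\'eor\`eme 3.2]{Ill94}.
For the open immersion $j : Y \setminus Z \hookrightarrow Y$, the sheaves $R^ij_*\Q_{\ell}$ have the same description.
Therefore, the adjunction map $R\Psi|_Y \to Rj_*\Q_{\ell}$ is an isomorphism.
\end{enumerate}

\section{Fibres of maps to uniruled varieties}\label{s-fibres}

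The goal of this section is Theorem \ref{t-collinear}.
We first study traces of forms (Subsection \ref{ss-unramified}), and then translate their vanishing into a statement on the generic fibre (Subsection \ref{ss-collinear}).

\subsection{Unramified forms}\label{ss-unramified}

The following notion allows us to avoid resolution of singularities.

\begin{dfn}
Let $K$ be a finitely generated extension of $k$.
A form $\theta \in \omega_K$ is {\em unramified} if it is regular on every smooth model of $K$.
\end{dfn}

\begin{lem}\label{l-unramified}
Let $K \subset L$ be a finite extension of finitely generated fields over $k$.
\begin{enumerate}
\item A regular top form on a smooth proper model of $L$ is unramified.
\item If $\theta \in \omega_K$ is unramified, then so is its pullback to $\omega_L$.
\item If $\theta \in \omega_L$ is unramified, then so is $\Tr_{L/K}(\theta)$.
\end{enumerate}
\end{lem}

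\begin{proof}
Regularity of a form on a smooth variety can be tested in codimension one.
A rational map from a smooth variety to a proper variety is defined in codimension one, which gives (1).

We prove (2).
Let $E$ be a prime divisor on a smooth model $Y$ of $L$.
Its valuation restricts to a discrete valuation of $K$ whose residue field has transcendence degree $\trdeg_k K-1$.
By Zariski's lemma \cite[Lemma 2.45]{KM98}, the latter is the valuation of a prime divisor on a smooth model $U$ of $K$.
Then $Y \dashrightarrow U$ is defined at the generic point of $E$, so the pullback of $\theta$ is regular there.

We prove (3).
Let $U$ be a smooth model of $K$ and let $Y$ be its normalisation in $L$.
After removing a closed subset of codimension at least two from $U$, we may assume that $Y$ is smooth.
We conclude by (T3).
\end{proof}

\begin{lem}\label{l-uniruled}
Let $K$ be the function field of a uniruled variety.
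Then there is a power $q$ of $p$ such that $\Tr_{K/K^q}(\theta)=0$ for every unramified form $\theta \in \omega_K$.
\end{lem}

\begin{proof}
Take a finite extension $K \subset M = k(T \times \P^1)$ with $T$ smooth, and let $K'$ be the separable closure of $K$ in $M$.
For a suitable power $q$ of $p$, we have
\[
K'^q \subset M^q \subset K' \subset M.
\]
Let $\theta' \in \omega_{K'}$ be the pullback of $\theta$.
By Lemma \ref{l-unramified}, $\Tr_{K'/M^q}(\theta')$ is unramified.
In particular, it is a regular top form on $T^{(q)} \times \P^1$, and hence it is zero.
By (T1), we get $\Tr_{K'/K'^q}(\theta')=0$.

The extension $K^q \subset K'^q$ is separable and $K' = K \otimes_{K^q} K'^q$.
By (T2), $\Tr_{K'/K'^q}(\theta')$ is the pullback of $\Tr_{K/K^q}(\theta)$.
Since pulling back along a separable extension is injective, we obtain $\Tr_{K/K^q}(\theta)=0$.
\end{proof}

\subsection{Collinearity}\label{ss-collinear}

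For a field extension $K \subset L$ and a $K$-vector subspace $V \subset L$, let $V^j$ be the $K$-span of the products of $j$ elements of $V$.
We set $V^0 := K$ and $V^{-1} := 0$.

\begin{lem}\label{l-growth}
Let $K \subset L$ be a finite field extension and let $V \subset L$ be a $K$-vector subspace which contains $1$ and generates $L$ as a $K$-algebra.
Assume that $V^m \neq L$ for some $m \in \Z_{\geq 0}$.
\begin{enumerate}
\item We have $[L:K] \geq m+2$.
\item If $\dim_K V \geq 3$, then $[L:K] \geq 2m+2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r \geq m$ be the largest integer with $V^r \neq L$.
Set $A_j := V^j/V^{j-1}$ and $a_j := \dim_K A_j$.
The graded $K$-algebra $\bigoplus_j A_j$ is generated by $A_1$, and $A_{r+1} \neq 0$.
Hence $a_j \geq 1$ for $0 \leq j \leq r+1$.
As $[L:K] = a_0 + \cdots + a_{r+1}$, this proves (1).

For (2), it is enough to show that $a_j \geq 2$ for $1 \leq j \leq r$.
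Suppose that $a_j=1$ for such an index $j$.
Then $A_j$ is spanned by a product $vu$ with $v \in A_1$ and $u \in A_{j-1}$.
We get $A_{j+1} = vuA_1 \subset vA_j$, so that $a_{j+1} = 1$.
Repeating this argument, we obtain $a_r = a_{r+1}=1$.
Thus $V^r$ is the kernel of a nonzero $K$-linear map $\lambda : L \to K$, and $V^{r-1}$ has codimension two in $L$.
Since $L$ is a field, the bilinear form $(a, b) \mapsto \lambda(ab)$ on $L$ is non-degenerate.
The subspaces $V$ and $V^{r-1}$ are orthogonal for this form.
Therefore $\dim_K V \leq 2$, contrary to our assumption.
\end{proof}

If $f : X \dashrightarrow B$ is a dominant rational map between varieties of the same dimension, then its {\em generic fibre} is a closed point of $X_{k(B)}$ with residue field $k(X)$.

\begin{thm}\label{t-collinear}
Let $X \subset \P^{n+1}$ be a smooth hypersurface of dimension $n>0$ and degree $d \geq n+2$.
If $p>1$, then assume that $X$ is ordinary.
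Let $f : X \dashrightarrow B$ be a dominant rational map to a uniruled variety of dimension $n$, and set $K := k(B)$.
\begin{enumerate}
\item We have $\deg f \geq d-n$.
\item If $\deg f \leq 2d-2n-3$, then the generic fibre of $f$ lies on a line in $\P^{n+1}_K$.
\end{enumerate}
\end{thm}

\begin{proof}
Set $L := k(X)$ and $m := d-n-2$, so that $\omega_X \simeq \MO_X(m)$.
Let $y_1, ..., y_{n+1} \in L$ be the affine coordinates and let $V$ be the $K$-span of $1, y_1, ..., y_{n+1}$.
It generates $L$ as a $K$-algebra.

We claim that $V^m \neq L$.
Take $q$ as in Lemma \ref{l-uniruled}.
For $\theta \in H^0(X, \omega_X)$, the form $\Tr_{L/K}(\theta)$ is unramified (Lemma \ref{l-unramified}), and hence
\[
\Tr_{L^q/K^q}(\Tr_{L/L^q}(\theta)) = \Tr_{K/K^q}(\Tr_{L/K}(\theta)) = 0.
\]
Since (\ref{e-ordinary}) is surjective, the nonzero $K^q$-linear map $\Tr_{L^q/K^q}$ vanishes on $H^0(X^{(q)}, \omega_{X^{(q)}})$.
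This space consists of the products of one fixed nonzero form with the polynomials over $k$ of degree at most $m$ in $y_1^q, ..., y_{n+1}^q$.
Therefore these polynomials do not span $L^q$ over $K^q$.
Taking $q$-th roots, we obtain the claim.

Now (1) follows from Lemma \ref{l-growth}(1).
If $\deg f \leq 2d-2n-3 = 2m+1$, then $\dim_K V=2$ by Lemma \ref{l-growth}(2).
Hence we have $y_i = a_i+b_iu$ for some $u \in L$ and $a_i, b_i \in K$, where the $b_i$ are not all zero.
This is the assertion (2).
\end{proof}

\section{Curves of small gonality on generic hypersurfaces}\label{s-gonality}

In this section, we establish the inequality (\ref{e-intro}).
Its core is Proposition \ref{p-length}, which is a statement on $\ell$-adic cohomology.

\subsection{Positive relations}

\begin{dfn}\label{d-relation}
Let $X \subset \P^{n+1}$ be a smooth hypersurface of dimension $n \geq 0$.
A {\em positive relation of length} $r \geq 1$ on $X$ consists of a smooth variety $T$, morphisms $x_1, ..., x_r : T \to X$, and positive integers $m_1, ..., m_r$ such that
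\begin{enumerate}
\item each $x_i$ dominates an irreducible component of $X$, and
\item the map $\sum_{i=1}^r m_ix_i^* : H^n_{\prim}(X) \to H^n(T)$ is zero.
\end{enumerate}
The morphisms $x_i$ are not required to be distinct.
\end{dfn}

\begin{rem}\label{r-relation}
\begin{enumerate}
\item Suppose that Definition \ref{d-relation}(2) holds and that at least one $x_i$ dominates an irreducible component of $X$.
By (E1), we obtain a positive relation of length at most $r$ by shrinking $T$ and discarding those $x_i$ which do not.
\item If $n>0$, then we may shrink $T$ so that $x_i^*h=0$ for every $i$.
By (E2), the map $\sum_i m_ix_i^*$ then vanishes on the whole of $H^n(X)$.
\end{enumerate}
\end{rem}

\begin{lem}\label{l-gon-relation}
Let $X \subset \P^{n+1}$ be a smooth hypersurface of dimension $n>0$ and let $x \in X(\Omega)$ be a generic point.
Then $X$ has a positive relation of length at most $c := \gon_x(X)$.
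\end{lem}

\begin{proof}
Spreading out a curve through $x$, we obtain a smooth affine variety $S$, a smooth projective family $\cC \to S$ of connected curves, and morphisms
\[
S \times \P^1 \xleftarrow{\ \pi\ } \cC \xrightarrow{\ \varphi\ } X.
\]
Here $\pi$ is a finite flat $S$-morphism of degree $c$, and $\varphi$ is dominant and non-constant on each fibre of $\cC \to S$.

We may assume that $\dim S = n-1$.
Indeed, a general fibre $\Phi$ of $\varphi$ has dimension $\rho := \dim S+1-n$ and is quasi-finite over $S$.
Fix a closed point $z \in \Phi$.
We can choose $\rho$ regular functions on $S$ whose common zero locus on $\Phi$ has $z$ as an isolated point.
Let $S'$ be an irreducible component of their zero locus on $S$ which contains the image of $z$.
Then $\dim S' \geq n-1$ and $\cC \times_S S' \to X$ is quasi-finite at $z$.
Hence $\dim S'=n-1$ and this morphism is dominant.
We replace $S$ by a smooth affine open subset of $S'$.

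By (E1) and (E3), the class $\pi_*\varphi^*\alpha$ vanishes on $S \times \A^1$ for every $\alpha \in H^n(X)$.
Take a smooth variety $T$ and a dominant morphism $T \to S \times \A^1$ such that the reduction of $\cC \times_{S \times \P^1} T$ is a disjoint union of sections.
There are at most $c$ of them.
Each of them dominates the irreducible variety $\cC$, and hence gives a dominant morphism $x_i : T \to X$.
By (E3), these morphisms and the multiplicities of the sections form a positive relation.
\end{proof}

\subsection{Splitting off a hyperplane}

\begin{nota}\label{n-degeneration}
Fix $n \geq 1$ and $d \geq 2$.
Let $\kappa$ be an algebraically closed field of characteristic exponent $p$ and of infinite transcendence degree over its prime field.
Let $F', G \in \kappa[z_0, ..., z_{n+1}]$ be forms of degrees $d-1$ and $d$ whose coefficients, taken together, are algebraically independent over the prime field.
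In $\P^{n+1}_{\kappa}$, we set
\[
X' := \{F'=0\}, \quad H := \{z_0=0\}, \quad Z := X' \cap H, \quad W := Z \cap \{G=0\}.
\]
These are smooth complete intersections, where $W = \emptyset$ if $n=1$.
Both $X' \subset \P^{n+1}_{\kappa}$ and $Z \subset H \simeq \P^n_{\kappa}$ are generic hypersurfaces of degree $d-1$.
Set $R := \kappa[[t]]$ and
\[
\cX := \{ z_0F' = tG \} \subset \P^{n+1}_R.
\]
Then $\cX_{\be}$ is a generic hypersurface of degree $d$, and $\cX_0 = X' \cup H$.

Let $\cY \to \cX$ be the blowup along the ideal $(z_0, G)$.
This ideal is invertible outside the closed subset $W$ of the special fibre.
Around a point of $W$, the local equations $z_0, F', G$ are part of a system of \'etale coordinates on $\P^{n+1}_R$, and $\cY$ is covered by the two charts
\[
\{ G = z_0u,\ F'=tu \} \qquad \text{and} \qquad \{ z_0 = Gw,\ wF'=t \}.
\]
Around a point of $Z \setminus W$, the equation of $\cX$ reads $(z_0/G)F'=t$.
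Hence $\cY$ is strictly semistable over $R$.
Its special fibre is $Y \cup H$, where $Y$ is the blowup of $X'$ along $W$.
The intersection $Y \cap H$ is the proper transform of $Z$ in $Y$, and we identify it with $Z$.
\end{nota}

The scheme $\cY \setminus H$ is smooth over $R$.
Its geometric generic fibre is $\cX_{\be}$ and its special fibre is $Y \setminus Z$.

\begin{lem}\label{l-lifting}
In the setting of Notation \ref{n-degeneration}, we have the following.
\begin{enumerate}
\item The map $\spe : H^n(\cX_{\be}) \to H^n(Y \setminus Z)$ is surjective.
\item The image of $\Res_Z : H^n(Y \setminus Z) \to H^{n-1}(Z)$ contains $H^{n-1}_{\prim}(Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (1).
Decompose $\cY_0$ into the closed subset $Y$ and the open subset $H \setminus Z$.
By (E6), the cohomology of $R\Psi$ fits into an exact sequence
\[
H^n(\cX_{\be}) \xrightarrow{\spe} H^n(Y \setminus Z) \to H^{n+1}_c(H \setminus Z) \xrightarrow{\iota} H^{n+1}(\cX_{\be}) \to H^{n+1}(Y \setminus Z).
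\]
We have to show that $\iota$ is injective.
If $n=1$, then $H^2(Y \setminus Z)=0$, so $\iota$ is a surjection between one-dimensional vector spaces.
If $n \geq 2$, then we use the exact sequence
\[
H^n(H) \to H^n(Z) \to H^{n+1}_c(H \setminus Z) \to H^{n+1}(H) \to H^{n+1}(Z).
\]
The first map is surjective by (E2).
The last map is injective: its source is zero if $n$ is even, and $(n+1)/2 \leq \dim Z$ if $n$ is odd.
Hence $H^{n+1}_c(H \setminus Z)=0$, which proves (1).

We prove (2).
By (E4), the image of $\Res_Z$ is the orthogonal complement of the image of $H^{n-1}(Y) \to H^{n-1}(Z)$.
We have $H^{n-1}(Y) \simeq H^{n-1}(X') \oplus H^{n-3}(W)$.
By (E2), this space is spanned by monomials in $h$ and the class of the exceptional divisor $E$ of $Y \to X'$.
The divisor $E|_Z = W$ has class $dh$.
Hence the image of $H^{n-1}(Y)$ in $H^{n-1}(Z)$ is contained in that of $H^{n-1}(\P^n)$, and (2) follows.
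\end{proof}

\begin{prop}\label{p-length}
Let $X \subset \P^{n+1}$ be a generic hypersurface of dimension $n \geq 0$ and degree $d$.
Then every positive relation on $X$ has length at least $d-n$.
\end{prop}

\begin{proof}
Let $(T, x_i, m_i)_{1 \leq i \leq r}$ be a positive relation on $X$.
If $n=0$, then $X$ consists of $d$ points and each $x_i$ is constant.
The function on $X$ given by the zero-cycle $\sum_i m_i x_i(T)$ is orthogonal to $H^0_{\prim}(X)$, so it is a positive constant.
Hence $r \geq d$.
If $d \leq n+1$, then $r \geq 1 \geq d-n$.

From now on, we assume $n \geq 1$ and $d \geq n+2$, and we argue by induction on $d$.
We use Notation \ref{n-degeneration}.
The given relation is defined over an algebraically closed subfield of $k$ of finite transcendence degree which contains the coefficients of the equation of $X$.
We can embed this subfield into $\overline{\kappa((t))}$ so that these coefficients are sent to those of $z_0F'-tG$.
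As \'etale cohomology is invariant under extensions of algebraically closed fields, we may assume that $X = \cX_{\be}$.
By Remark \ref{r-relation}(2), we may also assume that $T$ is affine and that $\sum_i m_ix_i^*$ vanishes on $H^n(X)$.

\setcounter{step}{0}

\begin{step}\label{s1-length}
There exist a finite extension $R \subset R'$ of discrete valuation rings and a smooth $R'$-scheme $\cT$ of finite type with the following properties.
\begin{enumerate}
\item[(a)] $\cT_{\be}$ is a dense open subset of $T$, and each $x_i$ extends to an $R$-morphism $x_i : \cT \to \cX$.
\item[(b)] $\cT_0$ is a variety and $x_1(\cT_0)$ is a dense subset of $X'$.
\end{enumerate}
\end{step}

\begin{proof}[Proof of Step \ref{s1-length}]
For a suitable $R'$, the variety $T$ and the morphisms $x_i$ are defined over the fraction field of $R'$.
Embed $T$ into a projective space $\P^N$, and let $\cT'$ be the normalisation of the closure of the graph of $(x_1, ..., x_r)$ in $\P^N_{R'} \times_R \cX \times_R \cdots \times_R \cX$.
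It is flat and projective over $R'$.
By the reduced fibre theorem \cite[Tag 09IL]{Stacks}, after enlarging $R'$ and normalising again, we may assume that $\cT'$ is smooth over $R'$ at the generic points of its special fibre.
The morphism $x_1 : \cT' \to \cX$ is proper and dominant, and hence surjective.
Thus some irreducible component of $\cT'_0$ is mapped onto $X'$.
A sufficiently small open neighbourhood $\cT$ of its generic point has the required properties.
\end{proof}

In what follows, $\overline{x}_i : \cT_0 \to X' \cup H$ denotes the restriction of $x_i$.

\begin{step}\label{s2-length}
If $\overline{x}_i(\cT_0) \subset H$ for some $i$, then $r \geq d-n$.
\end{step}

\begin{proof}[Proof of Step \ref{s2-length}]
Let $I$ be the set of the indices $i$ such that $\overline{x}_i(\cT_0) \not\subset H$.
Then $1 \in I$ and $|I| \leq r-1$, and $\overline{x}_i$ factors through $X'$ for $i \in I$.

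Take $\alpha \in H^n_{\prim}(X')$.
The class $\alpha|_Z$ is orthogonal to $H^{n-2}(Z)$, because the latter space comes from the projective space (E2) and $Z$ is a hyperplane section of $X'$.
Hence $\alpha|_Z=0$ by Poincar\'e duality.
By the Mayer--Vietoris sequence and the proper base change theorem, there is a class
\[
a \in H^n(\cX) \simeq H^n(X' \cup H)
\]
with $a|_{X'}=\alpha$ and $a|_H=0$.
The class $\sum_i m_ix_i^*a$ vanishes on $\cT_{\be}$, and hence on $\cT_0$ by (E5).
In other words,
\[
\sum_{i \in I} m_i\overline{x}_i^*\alpha = 0.
\]
By Remark \ref{r-relation}(1), $X'$ has a positive relation of length at most $r-1$.
The induction hypothesis gives $r-1 \geq (d-1)-n$.
\end{proof}

\begin{step}\label{s3-length}
If $\overline{x}_i(\cT_0) \not\subset H$ for every $i$, then $r \geq d-n$.
\end{step}

\begin{proof}[Proof of Step \ref{s3-length}]
After removing a proper closed subset of $\cT_0$ from $\cT$, we may assume that every $x_i$ factors through $\cX \setminus H$, which is an open subscheme of $\cY \setminus H$.
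By (E5) and Lemma \ref{l-lifting}(1), we get
\begin{equation}\label{e-open-relation}
\sum_{i=1}^r m_i\overline{x}_i^* = 0 \qquad \text{on} \qquad H^n(Y \setminus Z).
\end{equation}

Let $T'$ be a normal projective variety which is birational to $\cT_0$ and on which every $\overline{x}_i$ induces a morphism $\overline{x}_i : T' \to Y$.
Since $\overline{x}_1$ is surjective, some irreducible component $D$ of the Cartier divisor $\overline{x}_1^*Z$ dominates an irreducible component of $Z$.
We shrink $T'$ around the generic point of $D$ so that $T'$ and $D$ are smooth, $T' \setminus D \subset \cT_0$, and $\overline{x}_i^*Z = e_iD$ with $e_i \in \Z_{\geq 0}$ for every $i$.
Note that $e_1>0$.
Applying $\Res_D$ to (\ref{e-open-relation}), we deduce from (E4) and Lemma \ref{l-lifting}(2) that
\[
\sum_{e_i>0} m_ie_i\,(\overline{x}_i|_D)^* = 0 \qquad \text{on} \qquad H^{n-1}_{\prim}(Z).
\]
By Remark \ref{r-relation}(1), $Z$ has a positive relation of length at most $r$.
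The induction hypothesis gives $r \geq (d-1)-(n-1)$.
\end{proof}

Step \ref{s2-length} and Step \ref{s3-length} cover all the cases, and the proposition follows.
\end{proof}

\subsection{Curves through non-generic points}

We now use the method of \cite{RY22}, for which we give a direct argument in the form that we need.
Fix $d \geq 1$.
Let $P_N$ be the affine space over $\F$ parametrising the polynomials of degree at most $d$ in $y_1, ..., y_{N+1}$ that vanish at the origin.
For $g \in P_N(\Omega)$, let $X_g \subset \P^{N+1}_{\Omega}$ be the zero scheme of the homogenisation of $g$ in degree $d$, and set
\[
\gon(g) := \gon_0(X_g).
\]
Since we allow $\Omega$ to be enlarged, this number depends only on the image of $g$ in the scheme $P_N$.
For an irreducible closed subset $Q \subset P_N$, we write $\gon(Q)$ for its value at the generic point of $Q$.

\begin{lem}\label{l-codim}
Let $Q \subset P_N$ be an irreducible closed subset of codimension $\rho>0$.
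Then there is an irreducible closed subset $Q' \subset P_{N+1}$ of codimension at most $\rho-1$ such that $\gon(Q') \leq \gon(Q)$.
\end{lem}

\begin{proof}
Let $\widetilde{Q}$ be the inverse image of $Q$ under the linear surjection $P_{N+1} \to P_N$ given by setting $y_{N+2}=0$.
It is irreducible of codimension $\rho$.
We have $\gon(\widetilde{Q}) \leq \gon(Q)$, because a curve on a hyperplane section of $X_g$ is a curve on $X_g$.
The group $\GL_{N+2}$ acts on $P_{N+1}$ by linear substitutions, and this action preserves $\gon$.
Hence the closure $Q'$ of $\GL_{N+2} \cdot \widetilde{Q}$ is irreducible and satisfies $\gon(Q') = \gon(\widetilde{Q})$.

It remains to show that $Q' \neq \widetilde{Q}$.
Suppose that $\widetilde{Q}$ is stable under $\GL_{N+2}$.
Take $g \in Q(\F)$, an index $1 \leq i \leq N+1$, and a polynomial $u \in \F[y_1, ..., y_{N+1}]$ of degree at most $d-1$.
Then $g+y_{N+2}u \in \widetilde{Q}$, and hence $g+(y_{N+2}+y_i)u \in \widetilde{Q}$.
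This means that $g+y_iu \in Q$.
Every element of $P_N(\F)$ is a sum of polynomials of the form $y_iu$.
Therefore $Q=P_N$, which contradicts $\rho>0$.
\end{proof}

\begin{thm}\label{t-gonality}
Let $X \subset \P^{n+1}$ be a generic hypersurface of dimension $n>0$ and degree $d$.
Let $S \subset X$ be a closed subvariety of dimension $s$ and let $x \in S(\Omega)$ be a generic point of $S$.
Then
\[
\gon_x(X) \geq d-2n+s.
\]
\end{thm}

\begin{proof}
The case $s=n$ is the combination of Lemma \ref{l-gon-relation} and Proposition \ref{p-length}.

We reduce the general case to this one.
After permuting the coordinates, we may assume that $x \in \A^{n+1}(\Omega)$.
Let $F(y)$ be an affine equation of $X$ with algebraically independent coefficients; there are $\dim P_n+1$ of them.
Set $g(y) := F(x+y) \in P_n(\Omega)$.
Writing $\F(g)$ for the field generated by the coefficients of $g$, we have $\F(g, x) = \F(F, x)$.
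Hence
\[
\trdeg_{\F}\F(g) \geq (\dim P_n+1+s)-(n+1) = \dim P_n-(n-s).
\]
Thus the closure of the image of $g$ in $P_n$ has codimension at most $n-s$.
Applying Lemma \ref{l-codim} at most $n-s$ times, we find an integer $N$ such that
\[
n \leq N \leq 2n-s \qquad \text{and} \qquad \gon(P_N) \leq \gon_x(X).
\]

Take a generic point $(g', x')$ of $P_N \times \A^{N+1}$ and set $F'(y) := g'(y-x')$.
The field $\F(F', x') = \F(g', x')$ has transcendence degree $(\dim P_N+1)+N$ over $\F$.
The polynomial $F'$ has $\dim P_N+1$ coefficients and vanishes at $x'$.
It follows that $F'$ defines a generic hypersurface of dimension $N$ over the algebraic closure of $\F(F')$, and that $x'$ is a generic point of it.
By the case treated first, we get $\gon(P_N) \geq d-N \geq d-2n+s$.
\end{proof}

\section{Degrees of irrationality}\label{s-main}

\subsection{Proof of the main theorem}

\begin{thm}\label{t-main}
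Let $X \subset \P^{n+1}$ be a generic hypersurface of dimension $n>0$ and degree $d \geq 2n+1$.
Let $f : X \dashrightarrow B$ be a dominant rational map to a uniruled variety of dimension $n$.
\begin{enumerate}
\item We have $\deg f \geq d-1$. In particular, $\irr(X)=d-1$.
\item If $d \geq 2n+2$ and $\deg f=d-1$, then there is a birational map $B \dashrightarrow \P^n$ whose composition with $f$ is the projection from a point of $X$.
\end{enumerate}
\end{thm}

\begin{proof}
Set $\delta := \deg f$.
Since $X$ is smooth, the projection from a point of $X$ has degree $d-1$.
We have $d-2 \leq 2d-2n-3$ for $d \geq 2n+1$, and $d-1 \leq 2d-2n-3$ for $d \geq 2n+2$.
Hence, for both (1) and (2), it is enough to prove that $f$ is such a projection, up to a birational map of the target, under the assumption
\[
\delta \leq \min\{d-1,\ 2d-2n-3\}.
\]

Theorem \ref{t-collinear} applies to $X$ (Subsection \ref{ss-notation}(\ref{n-ordinary})).
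Thus $\delta \geq d-n$, and the generic fibre of $f$ lies on a line $\Lambda \subset \P^{n+1}_K$, where $K := k(B)$.
Replacing $B$ by a birational model, we may assume that $B$ is normal and projective and that $\Lambda$ comes from a morphism from $B$ to the Grassmannian of lines.
Let $U \subset B \times \P^{n+1}$ be the corresponding $\P^1$-bundle, with its projections
\[
\begin{CD}
U @>\mu>> \P^{n+1}\\
@V\pi VV\\
B.
\end{CD}
\]
For a point $b$ of $B$, we write $\Lambda_b$ for the line $\mu(\pi^{-1}(b))$.
Let $\widetilde{X} \subset U$ be the closure of the generic fibre of $f$.
It is a prime divisor which has degree $\delta$ over $B$ and is mapped birationally onto $X$.

By Theorem \ref{t-gonality}, a generic point $x$ of $X$ satisfies
\begin{equation}\label{e-gon-generic}
\gon_x(X) \geq d-n \geq n+1.
\end{equation}
In particular, $X$ is not covered by lines.
Hence $\mu(U)$ is strictly larger than $X$, and $\mu$ is surjective and generically finite.
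The Cartier divisor $\mu^*X$ has degree $d$ on $\Lambda$.
As $2\delta \geq 2d-2n>d$, it contains $\widetilde{X}$ with coefficient one.
We can write
\begin{equation}\label{e-decomposition}
\mu^*X = \widetilde{X}+\sum_{j} a_jY_j+N, \qquad \sum_j a_je_j = d-\delta \in \{1, ..., n\},
\end{equation}
where $a_j \in \Z_{>0}$, each $Y_j$ is a prime divisor of degree $e_j>0$ over $B$, and $N$ is an effective divisor none of whose components dominates $B$.

We shall use the following observation twice.
\begin{enumerate}
\item[($*$)] Let $y \in Y_j(\Omega)$ be a generic point and let $g : \P^1_{\Omega} \to B_{\Omega}$ be a non-constant morphism with $g(0)=\pi(y)$.
Since $Y_j \to B$ is finite and flat over a neighbourhood of $\pi(y)$, the point $(0, y)$ lies on an irreducible component of $\P^1_{\Omega} \times_B Y_j$ which dominates $\P^1_{\Omega}$.
The components which dominate $\P^1_{\Omega}$ are curves, and their degrees over $\P^1_{\Omega}$ add up to at most $e_j$.
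\end{enumerate}

\setcounter{step}{0}

\begin{step}\label{s1-main}
No $Y_j$ dominates $X$, and $\mu$ is birational.
\end{step}

\begin{proof}[Proof of Step \ref{s1-main}]
Suppose that $Y_j$ dominates $X$, and take a generic point $y \in Y_j(\Omega)$.
As $B$ is uniruled, there is a rational curve through $\pi(y)$.
By ($*$), we get a non-constant morphism from a curve of gonality at most $e_j$ to $(Y_j)_{\Omega}$ whose image contains $y$.
This curve is not contracted by $\mu$, because $Y_j \to X$ is generically finite.
Hence $\gon_{\mu(y)}(X) \leq e_j \leq n$, which contradicts (\ref{e-gon-generic}).

No component of $N$ dominates $X$ either, since the image of such a component is a union of lines.
By (\ref{e-decomposition}) and the projection formula, we obtain
\[
(\deg\mu)\,X = \mu_*\mu^*X = \mu_*\widetilde{X} = X.
\]
Therefore $\deg\mu=1$.
\end{proof}

By (\ref{e-decomposition}), there is at least one divisor $Y_j$.
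We fix one, and set
\[
Y := Y_j, \qquad e := e_j, \qquad S := \mu(Y) \subset X, \qquad s := \dim S \leq n-1.
\]

\begin{step}\label{s2-main}
We have $e(n-s) \leq n$.
\end{step}

\begin{proof}[Proof of Step \ref{s2-main}]
We work over the smooth locus of $B$.
Since $\mu$ is birational, its Jacobian is a nonzero section of $\omega_U \otimes \mu^*\omega_{\P^{n+1}}^{-1}$.
This invertible sheaf has degree $-2+(n+2)=n$ on $\Lambda$.
Choose \'etale coordinates $w_1, ..., w_{n+1}$ on $\P^{n+1}$ around the generic point of $S$ such that $S$ is defined by $w_1, ..., w_{n+1-s}$.
If $\tau$ is a uniformiser of $U$ along $Y$, then $\mu^*w_i$ is divisible by $\tau$ for $i \leq n+1-s$.
Hence $\mu^*(dw_1 \wedge \cdots \wedge dw_{n+1})$ is divisible by $\tau^{n-s}$.
As $Y$ has degree $e$ on $\Lambda$, the inequality follows.
\end{proof}

\begin{step}\label{s3-main}
If $s>0$, then $e \geq s+2$.
\end{step}

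\begin{proof}[Proof of Step \ref{s3-main}]
By Theorem \ref{t-gonality}, every generic point $x$ of $S$ satisfies
\begin{equation}\label{e-gon-S}
\gon_x(X) \geq d-2n+s \geq s+1 \geq 2.
\end{equation}

We first show that $K \subset k(Y)$ is not purely inseparable.
Otherwise, Step \ref{s1-main} would give
\[
k(S) \subset k(Y) \subset K^{1/q} \subset k(\P^{n+1})^{1/q}
\]
for some power $q$ of $p$.
The last field is purely transcendental over $k$.
Then $S$ would be a unirational variety of positive dimension, and a rational curve would pass through its generic point.
This contradicts (\ref{e-gon-S}).

Hence, over a generic point $b \in B(\Omega)$, there are two distinct points $y, y' \in Y(\Omega)$.
Both are generic points of $Y$.
Their images $x := \mu(y)$ and $x' := \mu(y')$ are generic points of $S$, and they are distinct points of the line $\Lambda_b$.

The divisor $Y$ is exceptional for the proper birational morphism $\mu$, whose source is normal and whose target is smooth.
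By Abhyankar's theorem \cite[Ch. VI, Theorem 1.2]{Kol96}, $Y$ is ruled over its image $S$.
Thus there is a non-constant morphism $\gamma : \P^1_{\Omega} \to Y_{\Omega}$ such that $\gamma(0)=y$ and $\mu \circ \gamma$ is constant with value $x$.
As $U \subset B \times \P^{n+1}$, the morphism $g := \pi \circ \gamma$ is not constant.

By ($*$), the point $(0, y')$ lies on a component $C$ of $\P^1_{\Omega} \times_B Y$ which dominates $\P^1_{\Omega}$.
The graph of $\gamma$ is another such component, since it does not contain $(0, y')$.
Hence $C$ has degree at most $e-1$ over $\P^1_{\Omega}$.

Suppose that $\mu$ is constant on $C$.
Then every line $\Lambda_{g(u)}$, $u \in \P^1(\Omega)$, contains both $x$ and $x'$, so it is equal to $\Lambda_b$.
Hence every point of $\Lambda_b$ has infinitely many preimages under $\mu$.
This is impossible, because $\Lambda_b$ contains a generic point of $\P^{n+1}$.
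Therefore $C$ is mapped onto a curve in $X_{\Omega}$ through $x'$, and we get $\gon_{x'}(X) \leq e-1$.
By (\ref{e-gon-S}), we conclude that $e \geq s+2$.
\end{proof}

If $0<s \leq n-1$, then Step \ref{s2-main} and Step \ref{s3-main} give
\[
n \geq (s+2)(n-s) = (s+1)(n-s)+(n-s) \geq n+1,
\]
which is absurd.
Hence $S$ is a point $o \in X$, and all the lines $\Lambda_b$ pass through $o$.
We obtain a morphism $\nu : B \to \P^n$ to the space of lines through $o$.
The $\P^1$-bundle $U$ is the pullback by $\nu$ of the blowup of $\P^{n+1}$ at $o$, so that $\nu$ is dominant and $\deg\nu = \deg\mu = 1$.
A generic point $x$ of $X$ lies on $\Lambda_{f(x)}$, which means that $\nu \circ f$ is the projection from $o$.
\end{proof}

\subsection{Examples and remarks}

The hypothesis on the target in Theorem \ref{t-main} cannot be dropped in positive characteristic.

\begin{ex}
Assume $p>1$ and let $X$ be as in Theorem \ref{t-main}.
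Take a separating transcendence basis $y_1, ..., y_n$ of $L := k(X)$, and let $B$ be a variety with function field $L^p(y_2, ..., y_n)$.
Then $X \dashrightarrow B$ has degree $p$, however large $d$ is.
\end{ex}

\begin{rem}
Theorem \ref{t-main} concerns the full degree of $f$; we do not determine the least possible separable degree.
Genericity is used in Section \ref{s-gonality}, and it cannot be weakened to smoothness there, in view of the unirational Fermat surfaces of \cite{Shi74}.
Our argument does not produce hypersurfaces over $\overline{\F}_p$ with $\irr(X)=d-1$.
\end{rem}

\end{document}
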